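\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The $L_p$-Borell-Brascamp-Lieb inequality by bisection]
{On a proof by bisection of the $L_p$-Borell-Brascamp-Lieb inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 52A40; Secondary: 26D15, 28A75}
\keywords{$L_p$-Borell-Brascamp-Lieb inequality, $L_p$-Brunn-Minkowski
inequality, Pr\'ekopa-Leindler inequality, bisection}

\begin{abstract}
In 2020 Roysdon and Xing, and independently Wu, found a functional form of the
$L_p$-Brunn-Minkowski inequality of Lutwak, Yang and Zhang, known as the
$L_p$-Borell-Brascamp-Lieb inequality ($L_p$-BBL). We prove it from first
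principles. A dilation removes the parameters $p$ and $s$, and repeated halving
of a box shrinks any counterexample to a point at which the hypothesis fails.
The argument does not use the Brunn-Minkowski inequality, even on the line, and
it needs neither a transport map nor induction on the dimension. The
$L_p$-Brunn-Minkowski inequality ($L_p$-BMI) for measures with $(1/s)$-concave
densities follows.
\end{abstract}

\maketitle

\section{Introduction}

We write $|\cdot|$ for Lebesgue measure on $\R^n$ and $\R_+=[0,\infty)$.
Integrals are taken with respect to Lebesgue measure, and over $\R^n$ unless a
domain is shown. For $u,v>0$ and $t\in[0,1]$ consider the means
\[
M_\gamma^t(u,v)=\big((1-t)u^\gamma+tv^\gamma\big)^{1/\gamma},
\]
understood as limits for $\gamma=0,\pm\infty$, and set $M_\gamma^t(u,v)=0$ if
$uv=0$. In this notation the Brunn-Minkowski inequality for compact sets reads
$|(1-t)A+tB|\geq M^t_{1/n}(|A|,|B|)$; see the survey \cite{Gar}. Its functional
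form is the Borell-Brascamp-Lieb inequality (BBL) \cite{Bor,BL}: for
$\gamma>-1/n$ and non-negative integrable functions $f,g,h$, the bound
$h((1-t)x+ty)\geq M_\gamma^t(f(x),g(y))$ for all $x,y$ implies
$\int h\geq M^t_{\gamma/(1+n\gamma)}(\int f,\int g)$. The case $\gamma=0$ is
the Pr\'ekopa-Leindler inequality (PLI) \cite{Lei,Pre}. A function
$\phi\colon\R^n\to\R_+$ is called $\gamma$-concave if $f=g=h=\phi$ satisfy this
pointwise bound for every $t\in(0,1)$.

Firey \cite{Fir} defined $L_p$ combinations of convex bodies for $p\geq1$, and
Lutwak, Yang and Zhang \cite{LYZ} gave a formula that makes sense for arbitrary
sets. For fixed $p\geq 1$ and $t\in[0,1]$, and with $0^0=1$, put
\[
a_\lambda=(1-t)^{\frac1p}(1-\lambda)^{\frac{p-1}{p}},\qquad
b_\lambda=t^{\frac1p}\lambda^{\frac{p-1}{p}},\qquad 0\leq\lambda\leq1.
\]
Their formula is
\[
(1-t)\cdot_pA+_pt\cdot_pB
=\{a_\lambda x+b_\lambda y\colon x\in A,\ y\in B,\ 0\leq\lambda\leq1\}.
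\]
If $A$ and $B$ are Borel, this set is analytic and hence Lebesgue measurable.
Roysdon and Xing \cite[Theorems 1.3 and 2.1]{RX} carried the $L_p$-BMI of
\cite{LYZ} over to measures and to functions, in the following two statements.

\begin{theorem}[$L_p$-BMI for measures with $(1/s)$-concave densities]
\label{t:measures}
Fix $p\in[1,\infty)$, $s\in[0,\infty)$ and $t\in[0,1]$, and let $\mu$ have a
$(1/s)$-concave density $\phi$ on $\R^n$. If $p>1$, suppose that the origin
lies in the closure of $\{\phi>0\}$. Then all Borel sets $A,B\subset\R^n$
satisfy
\[
\mu((1-t)\cdot_pA+_pt\cdot_pB)\geq M^t_{\frac{p}{n+s}}(\mu(A),\mu(B)).
\]
\end{theorem}

The condition on the origin is not listed in the arXiv version of \cite{RX}.
It is used in the proof there, and the statement is false without it
(Remark~\ref{r:origin}). Theorem~\ref{t:measures} is a consequence of the main
result, which is the functional one.

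\begin{theorem}[$L_p$-BBL inequality for functions]\label{t:main}
Fix $p\in[1,\infty)$, $s\in[0,\infty)$ and $t\in[0,1]$. If
$f,g,h\colon\R^n\to\R_+$ are integrable and
\begin{equation}\label{e:hyp}
h(a_\lambda x+b_\lambda y)\geq
\left[a_\lambda f(x)^{\frac1s}+b_\lambda g(y)^{\frac1s}\right]^s
\end{equation}
whenever $f(x)g(y)>0$ and $\lambda\in[0,1]$, then
\[
\int h\geq M^t_{\frac{p}{n+s}}\left(\int f,\int g\right).
\]
\end{theorem}

For $s=0$ the right side of \eqref{e:hyp} means its limit as $s\to0^+$, which
is $\max\{f(x),g(y)\}$ when both coefficients are positive. The boundedness of
$f,g,h$ assumed in \cite{RX} will not be needed.

The proof in \cite{RX}, like the independent one of Wu \cite{Wu}, follows
Klartag \cite{Kla}. It applies the $L_p$-BMI to bodies of revolution for
integer $s$, takes tensor powers for rational $s$, and passes to a limit.
Roysdon and Xing \cite[Theorem 3.6]{RX2} later gave two more proofs, one by
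mass transportation and one by reduction to the BBL. The last is the shortest
we know. However, the case $p=1$ of Theorem~\ref{t:main} is the BBL for
$\gamma>0$, so that reduction leaves most of the work to the quoted theorem.
The BBL is usually proved on the line first, by level sets or by transport, and
then by induction on the dimension using H\"older's inequality for means
\cite{BL,Gar,Mar}. It can also be lifted from the $n$-dimensional
Brunn-Minkowski inequality \cite{MMRR,vH}.

The proof given here quotes none of these results, and it treats all $n$, $p$
and $s$ together. It has two steps. First, one choice of $\lambda$ and a
dilation of each function reduce the theorem to the PLI for functions of
integral one. Second, this case is settled by nested boxes. The tools are the
arithmetic-geometric mean inequality for two numbers, the intermediate value
theorem and the regularity of Lebesgue measure.

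Both steps draw on earlier ideas. Dilating to equal volumes is the standard way
to pass from the multiplicative to the additive Brunn-Minkowski inequality
\cite{Gar}, and our value of $\lambda$ is the one used in \cite{RX} for product
measures. Cutting two sets in equal proportions by parallel hyperplanes is due
to Hadwiger and Ohmann \cite{HO}. To the best of our knowledge, its use for
densities goes back to Dinghas \cite{Din} and Borell \cite{Bor}; in \cite{MMRR}
it is applied to the heights of functions. Following a counterexample through
successive bisections is the principle of the localization lemma of Lov\'asz
and Simonovits \cite{LS}. What we add is the way these are combined. We
prescribe the cut in the domain of $h$, which forces all three boxes to shrink
to points. Semicontinuity at those points then replaces the approximation by
unions of boxes and the induction on their number.

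Section~\ref{s:measures} derives Theorem~\ref{t:measures} from
Theorem~\ref{t:main}. Section~\ref{s:functions} contains the whole proof of
Theorem~\ref{t:main} and can be read on its own.

\section{$L_p$-Brunn-Minkowski inequality for measures}\label{s:measures}

In this section we take Theorem~\ref{t:main} for granted. As in \cite{RX}, it
is applied to restrictions of the density.

\begin{proof}[Proof of Theorem~\ref{t:measures}]
For $t=0$ or $t=1$ the combination contains $A$ or $B$, respectively, unless
one of them is empty. So we may assume $0<t<1$ and $\mu(A),\mu(B)>0$. The
interior $\Omega$ of the convex set $\{\phi>0\}$ carries $\mu$. On $\Omega$ the
function $\phi$ is continuous, and it is constant if $s=0$.

Let $x,y\in\Omega$ and $\lambda\in[0,1]$. The arithmetic-geometric mean
inequality gives $a_\lambda\leq\frac{1-t}{p}+\frac{p-1}{p}(1-\lambda)$ and
$b_\lambda\leq\frac tp+\frac{p-1}{p}\lambda$. Hence
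$c=1-a_\lambda-b_\lambda$ lies in $[0,1)$, and $c=0$ if $p=1$. Since $c=0$ or
$0\in\overline\Omega$, the point $z=a_\lambda x+b_\lambda y$ is in $\Omega$.
For $s>0$, concavity gives
\[
\phi(z+cw)^{\frac1s}\geq
a_\lambda\phi(x)^{\frac1s}+b_\lambda\phi(y)^{\frac1s},\qquad w\in\Omega .
\]
Letting $w\to0$ when $c>0$, we see that $f=g=h=\phi$ satisfy \eqref{e:hyp} for
$x,y\in\Omega$. For $s=0$ this holds because $\phi$ is constant on $\Omega$.

Now take compact sets $K\subset A\cap\Omega$ and $L\subset B\cap\Omega$. Then
$C=(1-t)\cdot_pK+_pt\cdot_pL$ is a compact subset of $\Omega$, so
$\phi1_K,\phi1_L,\phi1_C$ are integrable and satisfy \eqref{e:hyp}. By
Theorem~\ref{t:main},
\[
\mu((1-t)\cdot_pA+_pt\cdot_pB)\geq\mu(C)\geq
M^t_{\frac p{n+s}}(\mu(K),\mu(L)).
\]
Take the supremum over $K$ and $L$.
\end{proof}

\begin{remark}\label{r:origin}
The condition on the origin cannot be dropped. Let $n=1$, $p>1+s$ and $0<t<1$.
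For $r>0$ take $\phi=1_{[r,r+1]}$, $A=[r,r+\frac12]$ and $B=[r,r+1]$. By
H\"older's inequality no point of the combination exceeds
$M_p^t(r+\frac12,r+1)$, so its measure is at most $M_p^t(r+\frac12,r+1)-r$. As
$r\to\infty$ this tends to $M_1^t(\frac12,1)$, which is smaller than
$M^t_{p/(1+s)}(\frac12,1)=M^t_{p/(1+s)}(\mu(A),\mu(B))$.
\end{remark}

\section{$L_p$-Borell-Brascamp-Lieb inequality for functions}
\label{s:functions}

We start with the form of the PLI to which the theorem will be reduced.

\begin{proposition}\label{t:PL}
Let $0<\lambda<1$, and let $F,G,H\geq0$ be integrable functions on $\R^n$ with
\begin{equation}\label{e:PL}
H((1-\lambda)x+\lambda y)\geq F(x)^{1-\lambda}G(y)^\lambda
\quad\text{for all }x,y\in\R^n.
\end{equation}
Then $\int H\geq\min\{\int F,\int G\}$.
\end{proposition}

A \emph{box} is a product of $n$ compact intervals. Call a triple of boxes
$(X,Y,Z)$ \emph{bad} if
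\[
(1-\lambda)X+\lambda Y\subset Z
\qquad\text{and}\qquad
\int_ZH<\min\left\{\int_XF,\int_YG\right\}.
\]
In a bad triple all three boxes have positive volume.

\begin{lemma}\label{t:cut}
Let $(X,Y,Z)$ be bad, and let a hyperplane $\{z_i=c\}$ cut $Z$ into two boxes
$Z^-$ and $Z^+$. Then there is a bad triple $(X',Y',Z')$ with $X'\subset X$,
$Y'\subset Y$ and $Z'\in\{Z^-,Z^+\}$.
\end{lemma}

\begin{proof}
For $\tau\in\R$, cut $X$ along $\{x_i=c+\lambda\tau\}$ and $Y$ along
$\{y_i=c-(1-\lambda)\tau\}$. For each of the three boxes, the signs $-$ and $+$
denote the closed parts below and above the cut. For every $\tau$ we have
$(1-\lambda)X^\pm+\lambda Y^\pm\subset Z^\pm$.

As $\tau$ runs through $\R$, the ratio $\int_{X^-}F\big/\int_XF$ rises
continuously from $0$ to $1$, while $\int_{Y^-}G\big/\int_YG$ falls
continuously from $1$ to $0$. Fix $\tau$ at which they have a common value
$\theta$, and let $m=\min\{\int_XF,\int_YG\}$. Then
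\[
\min\left\{\int_{X^-}F,\int_{Y^-}G\right\}=\theta m,\qquad
\min\left\{\int_{X^+}F,\int_{Y^+}G\right\}=(1-\theta)m .
\]
Since $\int_{Z^-}H+\int_{Z^+}H<m$, one of the triples $(X^\pm,Y^\pm,Z^\pm)$ is
bad.
\end{proof}

We also recall the Vitali-Carath\'eodory theorem \cite[Theorem 2.25]{Rud}, in
this form: given an integrable $w\colon\R^n\to\R_+$ and $\e>0$, there are a
compactly supported upper semicontinuous $u$ and a lower semicontinuous $v$
with $0\leq u\leq w<v\leq\infty$ and $\int(v-u)<\e$. (Write
$w=\sum_jc_j1_{E_j}$ with $c_j>0$. For $u$, keep finitely many terms and shrink
each $E_j$ to a compact set. For $v$, enlarge each $E_j$ to an open set and add
a small multiple of $e^{-\|x\|^2}$.)

\begin{proof}[Proof of Proposition~\ref{t:PL}]
Suppose that $\int H<\min\{\int F,\int G\}$. This remains true after replacing
$F,G$ by close enough minorants and $H$ by a close enough majorant as above. So
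we may assume that $F,G$ are upper semicontinuous with compact supports, that
$H$ is lower semicontinuous, and that \eqref{e:PL} is strict for all $x,y$.

If $Q$ is a cube containing both supports, then $(Q,Q,Q)$ is bad. Apply
Lemma~\ref{t:cut} repeatedly, always halving a longest side of the third box.
This gives nested bad triples $(X_k,Y_k,Z_k)$ with
$\operatorname{diam}Z_k\to0$.

The inclusion $(1-\lambda)X_k+\lambda Y_k\subset Z_k$ has two consequences.
First, $X_k,Y_k,Z_k$ shrink to points $x,y,z$ with $z=(1-\lambda)x+\lambda y$.
Second, $|Z_k|\geq|X_k|^{1-\lambda}|Y_k|^\lambda$, by the arithmetic-geometric
mean inequality applied to the sides in each direction. Therefore
\begin{equation}\label{e:limit}
\inf_{Z_k}H\leq\frac{\int_{Z_k}H}{|Z_k|}
<\left(\frac{\int_{X_k}F}{|X_k|}\right)^{1-\lambda}
\left(\frac{\int_{Y_k}G}{|Y_k|}\right)^{\lambda}
\leq\Big(\sup_{X_k}F\Big)^{1-\lambda}\Big(\sup_{Y_k}G\Big)^{\lambda}.
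\end{equation}
As $k\to\infty$, semicontinuity gives $H(z)\leq F(x)^{1-\lambda}G(y)^\lambda$.
This contradicts the strictness of \eqref{e:PL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume $\int f,\int g>0$, since otherwise the right side is zero. We may
also assume $0<t<1$, since otherwise \eqref{e:hyp} with $\lambda=t$ gives
$h\geq f$ (if $t=0$) or $h\geq g$ (if $t=1$). Put
\[
\alpha=\left(\int f\right)^{\frac1{n+s}},\quad
\beta=\left(\int g\right)^{\frac1{n+s}},\quad
\rho=M_p^t(\alpha,\beta),\quad
\lambda=\frac{t\beta^p}{\rho^p}\in(0,1).
\]
Then $1-\lambda=(1-t)\alpha^p/\rho^p$, and so
\begin{equation}\label{e:weights}
a_\lambda\alpha=(1-\lambda)\rho,\qquad b_\lambda\beta=\lambda\rho .
\end{equation}
Define
\[
F(x)=\alpha^{-s}f(\alpha x),\qquad
G(y)=\beta^{-s}g(\beta y),\qquad
H(z)=\rho^{-s}h(\rho z),
\]
so that $\int F=\int G=1$. If $F(x)G(y)>0$, then \eqref{e:hyp} at the points
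$\alpha x$ and $\beta y$ becomes, by \eqref{e:weights},
\[
H((1-\lambda)x+\lambda y)\geq M^\lambda_{1/s}(F(x),G(y))
\geq F(x)^{1-\lambda}G(y)^\lambda .
\]
For $s=0$ the middle term is the maximum. If $F(x)G(y)=0$, then \eqref{e:PL} is
trivial. Proposition~\ref{t:PL} now gives $\int H\geq1$, that is,
\[
\int h\geq\rho^{n+s}=M^t_{\frac p{n+s}}\left(\int f,\int g\right).\qedhere
\]
\end{proof}

\begin{remark}
For $0<t<1$ the same proof covers the range $s<-n$ treated in \cite{RX2}. The
dilation is unchanged, and it gives \eqref{e:PL} with
$M^\lambda_{-1/n}(F(x),G(y))$ on the right. The arithmetic-geometric mean
inequality for $n$ numbers gives $|Z_k|\geq M^\lambda_{1/n}(|X_k|,|Y_k|)$.
Since $|X_k|\sup_{X_k}F$ and $|Y_k|\sup_{Y_k}G$ both exceed $\int_{Z_k}H$, we
obtain $\inf_{Z_k}H<M^\lambda_{-1/n}(\sup_{X_k}F,\sup_{Y_k}G)$ in place of
\eqref{e:limit}. This leads to the same contradiction.
\end{remark}

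\end{document}
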